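# Entropy of colliding pairs and the second law in nonlocal quantum kinetic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy balance of the quantum kinetic equation with nonlocal and delayed collisions is re-examined. The molecular entropy proposed so far violates the second law: it decreases in a freely contracting dilute gas. The missing term is obtained from the optical theorem, for fermions, bosons and their mixtures. With it the entropy gain vanishes in local equilibrium, and every collision inside an explicit small-gradient range contributes with non-negative sign. The new entropy satisfies the Gibbs relation and reduces in equilibrium to the generalized Beth-Uhlenbeck form. For separable interactions the shifts are resummed into a Hamiltonian flow. The resulting equation obeys an exact local H-theorem for gradients, delays and degeneracy of any size.

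## I. Introduction

In cold atomic gases and in nuclear matter a collision can last a noticeable fraction of the time between collisions. Some particles are then bound in short-lived molecules, which carry density, momentum and energy. In this paper we determine the entropy they carry.

*a. Nonlocal collisions and the second law.* For hard spheres, Résibois proved an H-theorem by adding a correlation part to Boltzmann's entropy [1]. Local versions followed [2], recently also for soft spheres and for modified Enskog factors [3,4]. These results concern classical, instantaneous collisions.

*b. Collision delay.* For realistic forces the duration of a collision matters as much as its extent [5]. The kinetic equation of Špička, Lipavský and Morawetz [6,7] expresses both through the phase of the in-medium T-matrix. Morawetz [8] derived its balance equations, proposed a molecular entropy, and argued that the remaining gain is positive. Later work quotes this as the H-theorem of the theory [9].

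*c. Entropy of pairs.* In equilibrium, scattering pairs are described by the Beth-Uhlenbeck formula [10] and its quasiparticle generalization [11]. Building on Ref. [12], Blaschke, Röpke and Baym [13] obtained the corresponding entropy, a Bose entropy weighted with $2\sin^2\delta\,\partial_\Omega\delta$. The entropy of Ref. [8] does not have this limit. Away from equilibrium, Ivanov, Knoll and Voskresensky [14] constructed an entropy flow for off-shell transport, with an H-theorem for local collision terms and for special memory terms. Shifted forms of that equation are studied in Ref. [15]. Those works evolve energy-dependent occupations and do not treat the closed quasiparticle equation considered here.

*d. Outline.* Section II rewrites the kinetic equation in pair variables, and Sec. III derives the sum rules we need. Section IV gives a counterexample to the H-theorem of Ref. [8], the corrected entropy and its Gibbs relation. In Sec. V the H-theorem is proved, first to linear order in gradients for general potentials and then exactly for separable ones. Section VI concludes.

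## II. Nonlocal kinetic theory

### A. Kinetic equation

We set $\hbar=k_B=1$ and write $\int_k=\int d^3k/(2\pi)^3$. Species $a$ has $\eta_a=-1$ for fermions and $\eta_a=+1$ for bosons. The equation of Refs. [6–8], written for either statistics, is

$$
\partial_tf_1+\partial_{\mathbf k}\varepsilon_1\cdot\partial_{\mathbf r}f_1-\partial_{\mathbf r}\varepsilon_1\cdot\partial_{\mathbf k}f_1=I_1=I_1^{\rm in}-I_1^{\rm out},\tag{1}
$$

$$
\begin{aligned}
I_1^{\rm out}=\sum_b\int_p\int_q&\,2\pi\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4+2\Delta_E)\\
&\times\Big(1+\tfrac12\partial_{\mathbf r}\!\cdot\!\boldsymbol\Delta_2+\partial_{\mathbf r}\varepsilon_2\cdot\partial_\Omega\boldsymbol\Delta_2\Big)\,w\,f_1f_2\,(1+\eta_af_3+\eta_bf_4).
\end{aligned}\tag{2}
$$

The four states are

$$
\begin{aligned}
1&=(a,\mathbf k,\mathbf r,t),&3&=(a,\mathbf k-\mathbf q+\boldsymbol\Delta_K,\mathbf r+\boldsymbol\Delta_3,t+\Delta_t),\\
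2&=(b,\mathbf p,\mathbf r+\boldsymbol\Delta_2,t),&4&=(b,\mathbf p+\mathbf q+\boldsymbol\Delta_K,\mathbf r+\boldsymbol\Delta_4,t+\Delta_t).
\end{aligned}
$$

In $I^{\rm in}$ all shifts are reversed and the occupations of the two pairs exchange roles. The rate $w=c_{ab}|T|^2$ is taken at the center of the collision. Here $c_{ab}=1+\delta_{ab}$, and for identical particles the potential is projected on states of the proper symmetry. The shifts are derivatives of the phase of $T=|T|e^{i\phi}$, whose energy argument is $\Omega$.

We consider smooth solutions with $f>0$ and $1+\eta f>0$, for which the integrals below converge and may be integrated by parts. The quasiparticle energy may be any smooth real function, so every self-consistent choice is covered. The potential $V$ is a fixed real symmetric kernel in the relative momenta. Bound states and condensates are not included.

### B. Pair variables

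Let $Z=(t,\mathbf R,\Omega,\mathbf K)$ collect the time, center, energy and total momentum of a pair. Its relative momentum is $\boldsymbol\kappa=(\mathbf k-\mathbf p)/2$ and its separation is $\boldsymbol\rho=\mathbf r_1-\mathbf r_2$. A *pair function* is a function $u(Z,\boldsymbol\kappa,\boldsymbol\rho)$. A prime always denotes the same function for the outgoing pair $(3,4)$.

With $\boldsymbol\Delta_{\rm fl}=(\boldsymbol\Delta_3+\boldsymbol\Delta_4-\boldsymbol\Delta_2)/2$, the shifts of Ref. [8] read

$$
\begin{gathered}
\Delta_t=\partial_\Omega\phi,\quad\boldsymbol\Delta_{\rm fl}=-\partial_{\mathbf K}\phi,\quad2\Delta_E=-\partial_t\phi,\quad2\boldsymbol\Delta_K=\partial_{\mathbf R}\phi,\\
\boldsymbol\Delta_2=-\partial_{\boldsymbol\kappa}\phi,\qquad\boldsymbol\Delta_3-\boldsymbol\Delta_4=-\partial_{\boldsymbol\kappa'}\phi .
\end{gathered}\tag{3}
$$

We write $\Delta^\mu=(\Delta_t,\boldsymbol\Delta_{\rm fl})$ and $\partial_\mu=(\partial_t,\partial_{\mathbf R})$. The first line of (3) says that $Z$ jumps by $\{\phi,Z\}$, where

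$$
\{u,U\}=\partial_\Omega u\,\partial_tU-\partial_tu\,\partial_\Omega U-\partial_{\mathbf K}u\cdot\partial_{\mathbf R}U+\partial_{\mathbf R}u\cdot\partial_{\mathbf K}U .
$$

Expanded about the center of the collision, an incoming pair function becomes $u-Lu$ and an outgoing one becomes $u'+L'u'$, with

$$
Lu=\tfrac12\{\phi,u\}-\partial_{\boldsymbol\kappa}\phi\cdot\partial_{\boldsymbol\rho}u,\qquad
L'u'=\tfrac12\{\phi,u'\}-\partial_{\boldsymbol\kappa'}\phi\cdot\partial_{\boldsymbol\rho'}u'\tag{4}
$$

taken at zero separation. Let $\mathcal L$ be the derivation acting as $-L$ on incoming and as $L'$ on outgoing functions.

With $\zeta=\eta_a\eta_b$ we abbreviate

$$
\begin{gathered}
P=f_1f_2,\quad Q=(1+\eta_af_1)(1+\eta_bf_2),\quad N=Q-\zeta P=1+\eta_af_1+\eta_bf_2,\\
E=\Omega-\varepsilon_1-\varepsilon_2,\quad\Lambda=2\pi\delta(E),\quad A=N\Lambda,\quad D=PN'.
\end{gathered}\tag{5}
$$

### C. T-matrix

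The pair propagator is $G=N/(E+i0)$. To first order in gradients it acts on the relative motion as

$$
\hat G=G+\tfrac12(\hat{\boldsymbol\rho}\cdot\partial_{\boldsymbol\rho}G+\partial_{\boldsymbol\rho}G\cdot\hat{\boldsymbol\rho}),\qquad\hat{\boldsymbol\rho}=i\partial_{\boldsymbol\kappa}.
$$

The ladder equation is $\hat T=V+V\hat G\star\hat T=V+\hat T\star\hat GV$, with $u\star U=uU+\frac i2\{u,U\}$. Its solution is $\hat T=T+T_1$, where

$$
T=V+VGT,\qquad T_1=T(\hat G-G)T+\tfrac i2T\{G,T\}.\tag{6}
$$

The local kernel $T(\boldsymbol\kappa',\boldsymbol\kappa)$ is symmetric. The kernel $T_1$ is antisymmetric, because $\hat{\boldsymbol\rho}$ and the bracket are antisymmetric and $\partial T=T(\partial G)T$. The rate therefore has a skew gradient correction $w_1=2c_{ab}\,{\rm Re}(T^*T_1)$.

This correction vanishes for a vacuum T-matrix and for any potential of rank one. The symmetric rate of Ref. [8] amounts to omitting it. We keep $w_1$ and describe the effect of its omission in Sec. V B.

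### D. Weak form

With $\int_{\Omega K}=\int d\Omega\,d^3K/(2\pi)^4$, define a local and a shifted sum over collisions,

$$
\langle H\rangle=\frac12\sum_{ab}\int_{\Omega K}\int_\kappa\int_{\kappa'}w\,\Lambda\Lambda'H,\tag{7}
$$

$$
\langle\!\langle H\rangle\!\rangle=\frac12\sum_{ab}\int_{\Omega K}\int_\kappa\int_{\kappa'}(w+w_1+w\mathcal L)(\Lambda\Lambda'H).\tag{8}
$$

Multiply (2) by a test function $\xi_1$ and integrate over $t,\mathbf r,\mathbf k$. The factor $1+\partial_{\mathbf r}\varepsilon_2\cdot\partial_\Omega\boldsymbol\Delta_2$ is the result of integrating the shifted $\delta(E)$ over $\Omega$. The factor $1+\frac12\partial_{\mathbf r}\cdot\boldsymbol\Delta_2$ is the Jacobian from $\mathbf r$ to the center of the incoming pair. The remaining shift by $\frac12\{\phi,Z\}$ has unit Jacobian, since Hamiltonian vector fields have no divergence.

We treat $I^{\rm in}$ in the same way and symmetrize in the collision partners. To first order,

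$$
\int dt\,d^3r\sum_a\int_k\xi_1I_1=\int dt\,d^3R\;\langle\!\langle D(\xi_3+\xi_4-\xi_1-\xi_2)\rangle\!\rangle.\tag{9}
$$

The theory of Refs. [6–8] is linear in the shifts, so we take (9) as its definition. Our balance equations then hold without further truncation.

## III. Symmetries and sum rules of collisions

### A. Interchange of initial and final states

Under $\boldsymbol\kappa\leftrightarrow\boldsymbol\kappa'$, the quantities $w$ and $\Delta^\mu$ are even, while $w_1$ and $\mathcal L$ are odd.

The derivatives of $\delta$-functions in (8) can be removed without spoiling this symmetry. Put $\boldsymbol\lambda=-(LE)\,\partial_{\boldsymbol\kappa}E/|\partial_{\boldsymbol\kappa}E|^2$, define $\boldsymbol\lambda'$ likewise, and let

$$
\mathcal D=\mathcal L+\boldsymbol\lambda'\!\cdot\partial_{\boldsymbol\kappa'}-\boldsymbol\lambda\cdot\partial_{\boldsymbol\kappa},\qquad
w\gamma=w_1+\partial_{\boldsymbol\kappa'}\!\cdot(w\boldsymbol\lambda')-\partial_{\boldsymbol\kappa}\!\cdot(w\boldsymbol\lambda).\tag{10}
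$$

Then $\mathcal DE=\mathcal DE'=0$. The added terms form total momentum derivatives, so

$$
\langle\!\langle H\rangle\!\rangle=\langle H+\gamma H+\mathcal DH\rangle=\langle H_++\gamma H_-+\mathcal DH_-\rangle,\tag{11}
$$

where $H_\pm$ are the even and odd parts of $H$. The second step uses that $\gamma$ and $\mathcal D$ are odd. Both are linear in gradients. The odd part of a summand thus survives at first order.

### B. Optical theorem

The two forms of the ladder equation and $\hat G-\hat G^\dagger=-i\hat A$ give

$$
\hat T^\dagger\star\hat A\star\hat T=i(\hat T-\hat T^\dagger)=\hat T\star\hat A\star\hat T^\dagger.\tag{12}
$$

These two orderings were used in Ref. [16] to reconcile particle-hole and space-time symmetry. We need two explicit consequences.

At zeroth order, $\int_{\kappa'}T^*(\boldsymbol\kappa',\boldsymbol\kappa_0)A'\,T(\boldsymbol\kappa',\boldsymbol\kappa)=-2\,{\rm Im}\,T(\boldsymbol\kappa_0,\boldsymbol\kappa)$ is real. Differentiating with respect to $\boldsymbol\kappa$, setting $\boldsymbol\kappa_0=\boldsymbol\kappa$ and taking the imaginary part, we find

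$$
\int_{\kappa'}wA'\,\partial_{\boldsymbol\kappa}\phi=0.\tag{13}
$$

At first order we take the diagonal elements of (12). For each matrix element,

$$
T^*\star A'\star T=|T|^2\big(A'+\{\phi,A'\}\big)+\tfrac12A'\{\phi,|T|^2\}.
$$

The term $\hat A-A$ adds $-|T|^2\partial_{\boldsymbol\kappa'}\phi\cdot\partial_{\boldsymbol\rho'}A'$ under the $\boldsymbol\kappa'$ integral. After multiplication by $c_{ab}$, the left side of (12) is therefore $\int_{\kappa'}wA'+\mathcal U$, with $\mathcal U$ given below. On the right side $\phi$ and $w_1$ change sign, which gives $\int_{\kappa'}wA'-\mathcal U$. Hence

$$
\mathcal U\equiv\int_{\kappa'}\Big[w_1A'+wL'A'+\tfrac12\{\phi,wA'\}\Big]=0.\tag{14}
$$

### C. Sum rule for pair functions

Let $u$ be a pair function localized in space and time, and put $U=\Lambda u$. By Sec. III A, the integrand of $\langle\!\langle Nu'-uN'\rangle\!\rangle$ may be replaced by

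$$
-2\,[\,w_1UA'+wUL'A'-wA'LU\,].
$$

In the last term, the part containing $\partial_{\boldsymbol\rho}U$ vanishes by (13). Integration by parts turns the rest, $-\frac12wA'\{\phi,U\}$, into $\frac12U\{\phi,wA'\}$. The $\boldsymbol\kappa'$ integral then equals $-2U\mathcal U=0$, so

$$
\int dt\,d^3R\;\langle\!\langle Nu'-uN'\rangle\!\rangle=0.\tag{15}
$$

Here $u$ need not be a sum of one-particle quantities. This freedom supplies the missing part of the entropy.

## IV. Nonequilibrium thermodynamic properties

### A. One-particle observables

The four particles are displaced from the center of the collision by

$$
X_{1,2}^\mu=-\tfrac12\Delta^\mu\pm\tfrac12(0,\partial_{\boldsymbol\kappa}\phi),\qquad X_{3,4}^\mu=\tfrac12\Delta^\mu\mp\tfrac12(0,\partial_{\boldsymbol\kappa'}\phi).
$$

Replacing $\xi$ in (9) by $\chi(t,\mathbf r)\xi$ with arbitrary $\chi$ gives the local balance

$$
\sum_a\int_k\xi_1I_1+\partial_\mu J_\xi^\mu=\langle\!\langle D(\xi_3+\xi_4-\xi_1-\xi_2)\rangle\!\rangle,\tag{16}
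$$

$$
J_\xi^\mu=\big\langle D\,(X_3^\mu\xi_3+X_4^\mu\xi_4-X_1^\mu\xi_1-X_2^\mu\xi_2)\big\rangle.\tag{17}
$$

For $\xi=1,\mathbf k,\varepsilon$, the components $J^0_\xi$ are the molecular densities $n^{\rm mol}$, $\boldsymbol{\mathcal Q}^{\rm mol}$ and $\mathcal E^{\rm mol}$ of Refs. [7,8]. For $\xi=\varepsilon$ the right side of (16) is $-\langle D\,\partial_t\phi\rangle$. The energy which the currents deliver to a unit volume during a small change is thus

$$
\delta\mathcal E=\sum_a\int_k\varepsilon\,\delta f+\delta\mathcal E^{\rm mol}+\langle D\,\delta\phi\rangle.\tag{18}
$$

From now on $\xi=\ln[(1+\eta f)/f]$, and

$$
y=\xi_1+\xi_2=\ln\frac QP,\qquad x=y'-y=\ln\frac{PQ'}{P'Q}.\tag{19}
$$

In local equilibrium $x=0$ on the energy shell. The drift side of (1) gives $\sum_a\int_k\xi_1I_1=\partial_\mu S^\mu_{\rm qp}$, with

$$
S_{\rm qp}^\mu=\sum_a\int_k(1,\partial_{\mathbf k}\varepsilon)\,\big[\eta(1+\eta f)\ln(1+\eta f)-f\ln f\big].
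$$

Consequently

$$
\partial_\mu(S_{\rm qp}^\mu+J_\xi^\mu)=\langle\!\langle Dx\rangle\!\rangle.\tag{20}
$$

This is the entropy balance of Ref. [8]. There the displacements are measured from particle 1, which subtracts $\langle DxX_1^\mu\rangle$ from the current and gives the molecular density $\langle D\Delta_ty'\rangle$. The two conventions agree in local equilibrium.

### B. A counterexample

Take two fermion species of mass $m$ with a contact interaction of scattering length $a_s<0$. In the dilute limit $T=(4\pi a_s/m)/(1+i\kappa a_s)$, where $\kappa^2/m=\Omega-K^2/4m$. The pair is displaced as a whole, by

$$
\Delta_t=\frac{m|a_s|}{2\kappa(1+\kappa^2a_s^2)}>0,\qquad\boldsymbol\Delta_{\rm fl}=\frac{\mathbf K}{2m}\Delta_t,
$$

and $w_1=0$. To leading order in the fugacity $z$, Eq. (1) is solved by the freely streaming cloud

$$
f=z\exp\Big\{-\beta\Big[\frac{k^2}{2m}+\frac{m\nu^2}2\Big(\mathbf r-\frac{\mathbf kt}m\Big)^2\Big]\Big\},\tag{21}
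$$

which contracts until $t=0$. For this distribution

$$
y=-2\ln z+\beta\Big[\frac{K^2}{4m}+m\nu^2\Big(\mathbf R-\frac{\mathbf Kt}{2m}\Big)^2+(1+\nu^2t^2)\frac{\kappa^2}m\Big].
$$

On the energy shell $x=0$, but $\mathcal Dx=\{\phi,y\}=2\beta\nu^2t\,\Delta_t\kappa^2/m$. By (11), the gain at its leading order $z^2$ is

$$
\langle\!\langle Dx\rangle\!\rangle=2\beta\nu^2t\,\Big\langle f_1f_2\,\Delta_t\frac{\kappa^2}m\Big\rangle.\tag{22}
$$

It is negative at every point for $t<0$. The total entropy of Ref. [8] therefore decreases in this closed system, and it does so at first order in the delay.

The manifestly positive expression reached in Sec. V E of Ref. [8] is quadratic in the shifts for the state (21), so it cannot equal the gain. It misses the contribution of the odd part of $Dx$.

### C. Molecular entropy

Introduce the pair occupation and its potential,

$$
g=\frac PN=\frac1{e^y-\zeta},\qquad\psi=-\zeta\ln|1-\zeta e^{-y}|=\zeta\ln\Big|\frac QN\Big|.\tag{23}
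$$

With a dot denoting $d/dy$, we have $\dot\psi=-g$ and $\dot g=-g(1+\zeta g)<0$. The product $N\psi$ is continuous at $N=0$, and its derivative is only logarithmically singular there.

Choosing $u=\chi(t,\mathbf R)N\psi$ in the sum rule (15) gives

$$
\langle\!\langle NN'(\psi'-\psi)\rangle\!\rangle=\partial_\mu\Psi^\mu,\qquad\Psi^\mu=\langle NN'\psi\,\Delta^\mu\rangle.\tag{24}
$$

We add this identity to (20) and obtain

$$
\partial_\mu S^\mu=\langle\!\langle B\rangle\!\rangle,\qquad S^\mu=S^\mu_{\rm qp}+J_\xi^\mu+\Psi^\mu,\tag{25}
$$

$$
B=NN'\mathcal B(y,y'),\qquad\mathcal B(y,y')=\psi(y')-\psi(y)+g(y)(y'-y).\tag{26}
$$

Using unitarity to complete the gain to a convexity remainder is Stueckelberg's idea [17]. For local collisions the added term sums to zero. Here it is a divergence, as is Résibois's term for hard spheres [1], and it changes the entropy. The molecular entropy density becomes

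$$
\boxed{\;S^{\rm mol}=\Big\langle\Delta_t\,N'\Big[\frac P2\ln\frac{QQ'}{PP'}+\zeta N\ln\Big|\frac QN\Big|\Big]\Big\rangle.\;}\tag{27}
$$

The second term, $\Psi^0$, is new. In a dilute gas it equals $\langle f_1f_2\Delta_t\rangle=n^{\rm mol}/2$, which is one unit of entropy per molecule. For the cloud (21), the divergence $\partial_\mu\Psi^\mu$ cancels (22).

### D. Equilibrium limit

By (12), the operator $\mathsf S=1-iTA$ has the inverse $1+iT^\dagger A$. In the manner of Ref. [18], define

$$
F={\rm Im}\ln\det\mathsf S+{\rm Re\,Tr}(TA).
$$

For any variation, $dF={\rm Im\,Tr}[T^\dagger A\,d(TA)]$. The term ${\rm Tr}(T^\dagger AT\,dA)$ is real, because both factors are Hermitian. Hence

$$
dF=\int_\kappa\int_{\kappa'}|T|^2AA'\,d\phi.\tag{28}
$$

In equilibrium $y=y'=y_0=\beta(\Omega-\mathbf v_0\cdot\mathbf K-\mu_a-\mu_b)$. Then $A$ has a definite sign on each shell, $\mathsf S$ has eigenvalues $e^{2i\delta_\alpha}$, and $F=\sum_\alpha(2\delta_\alpha-\sin2\delta_\alpha)$. With

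$$
\sigma(g)=gy+\psi=\zeta(1+\zeta g)\ln|1+\zeta g|-g\ln|g|,\tag{29}
$$

Eq. (27) reduces to

$$
S^{\rm mol}=\frac12\sum_{ab}c_{ab}\int_{\Omega K}\sigma(g)\sum_\alpha4\sin^2\delta_\alpha\;\partial_\Omega\delta_\alpha.\tag{30}
$$

This is the generalized Beth-Uhlenbeck form of Ref. [13]. The entropy of Ref. [8] contains only the part $gy$ of $\sigma$. The part $\psi$ is the pressure of the pair modes divided by the temperature.

The second virial order provides a check. Let $\Theta=1/\beta$ and $\varepsilon_1=k^2/2m+\sum_bc_{ab}\int_pf_2\,{\rm Re}\,T(\boldsymbol\kappa,\boldsymbol\kappa)$. This energy shift changes $S^0_{\rm qp}$ by $\frac12\sum c_{ab}\int_{\Omega K}\partial_\Theta g\sum_\alpha\sin2\delta_\alpha$. Since $\partial_\Omega\sigma=-\partial_\Theta g$, Eq. (30) equals $\frac12\sum c_{ab}\int_{\Omega K}F\,\partial_\Theta g$. The sines cancel in the sum. What remains is the temperature derivative of the exact virial pressure $\sum c_{ab}\int_{\Omega K}g\sum_\alpha\delta_\alpha$ [10].

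### E. Gibbs relation

Vary $f$ and $\varepsilon$ arbitrarily about an equilibrium state, keeping the function $y_0(\Omega,\mathbf K)$ fixed. The quasiparticle part obeys

$$
\delta S^0_{\rm qp}=\beta\sum_a\int_k(\varepsilon-\mathbf v_0\cdot\mathbf k-\mu_a)\,\delta f.
$$

For the molecular parts, (17) and (27) give

$$
S^{\rm mol}-\beta\Big(\mathcal E^{\rm mol}-\mathbf v_0\!\cdot\!\boldsymbol{\mathcal Q}^{\rm mol}-\sum_a\mu_an_a^{\rm mol}\Big)=\Big\langle NN'\Delta_t\Big[\psi(y)+g(y)\Big(\frac{y+y'}2-y_0\Big)\Big]\Big\rangle.
$$

To first order in the variation, the square bracket is $\psi(y_0)+\frac12g(y_0)(y'-y)$. The second term is odd and drops out. By (28) and one integration by parts, the variation of the first term is

$$
\frac12\sum_{ab}c_{ab}\int_{\Omega K}\psi(y_0)\,\partial_\Omega\delta F=\frac\beta2\sum_{ab}c_{ab}\int_{\Omega K}g\,\delta F=\beta\langle D\,\delta\phi\rangle.
$$

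This supplies the last term of (18). For the total densities we conclude

$$
\delta S^0=\beta\Big(\delta\mathcal E-\mathbf v_0\cdot\delta\boldsymbol{\mathcal Q}-\sum_a\mu_a\,\delta n_a\Big).\tag{31}
$$

The varied state need not be an equilibrium. Up to a constant, (31) therefore fixes the entropy in equilibrium and to linear order around it. The entropy of Ref. [8] violates this relation by $\delta\Psi^0$.

## V. Entropy balance and proof of the H-theorem

### A. Estimate of the gain

The even part of (26) is the Uehling-Uhlenbeck production,

$$
B_+=\tfrac12(PQ'-P'Q)\ln\frac{PQ'}{P'Q}=Wx\sinh\frac x2\ge0,\qquad W=\sqrt{PQP'Q'}.
$$

By (11), the balance (25) becomes

$$
\partial_\mu S^\mu=\langle B_+(1+\theta)\rangle,\qquad B_+\theta=\gamma B_-+\mathcal DB_-.\tag{32}
$$

Since $B_+$ vanishes like $x^2$, we need a bound on $\theta$ that stays finite as $x\to0$. Equation (22) shows that no such bound exists for the uncorrected gain.

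*a. The case $NN'>0$.* This includes all boson-boson and boson-fermion collisions, and all fermion collisions with $f<1/2$. No pole of $g$ lies between $y$ and $y'$, so

$$
\mathcal B(y,y')=\int_y^{y'}(y'-s)\,|\dot g(s)|\,ds\ge0.
$$

The same holds with the arguments exchanged, and therefore $|\mathcal B_-|\le\mathcal B_+$. From $\mathcal B_-=\psi'-\psi+\frac12(g+g')x$ we get

$$
\partial_y\mathcal B_-=-\frac12\int_y^{y'}(y'-s)\,\ddot g(s)\,ds.
$$

Put $M=\max(|1+2\zeta g|,|1+2\zeta g'|)$. Since $\ddot g=-(1+2\zeta g)\dot g$ and $g$ is monotonic,

$$
|\partial_y\mathcal B_-|\le\tfrac M2\,\mathcal B(y,y'),\qquad|\partial_{y'}\mathcal B_-|\le\tfrac M2\,\mathcal B(y',y).\tag{33}
$$

The two right sides add up to $M\mathcal B_+$. The product rule now yields

$$
|\theta|\le\epsilon_1\equiv|\gamma|+|\mathcal D\ln(NN')|+M\max(|\mathcal Dy|,|\mathcal Dy'|).\tag{34}
$$

*b. Fermions of any degeneracy.* Now $N$ can change sign. With $h=2\sinh(y/2)$ we have $N=\sqrt{PQ}\,h$ and $B_\pm=Wb_\pm$, where

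$$
b_+=x\sinh\frac x2,\qquad b_-=hh'\ln\Big|\frac h{h'}\Big|+x\sinh\frac{y+y'}2,
$$

$$
\partial_yb_-=h'\cosh\frac y2\,\ln\Big|\frac h{h'}\Big|+\sinh\frac x2+\frac x2\cosh\frac{y+y'}2.
$$

Let $Y=|y|+|y'|$ and $\ell(y)=1+\max(0,-\ln|y|)$. We claim that, with $C=150$,

$$
|b_-|\le Cb_+,\qquad|\partial_yb_-|\le C\,\ell(y)\,(1+1/Y)\,b_+.\tag{35}
$$

Suppose first that $yy'>0$ and $Y_{\min}\equiv\min(|y|,|y'|)\ge\min(1,|x|)$. Case (a) gives $|b_-|\le b_+$ and $|\partial_yb_-|\le\frac32Mb_+$. Either $Y_{\min}\ge1$ or $Y_{\min}\ge Y/3$, so $M=\coth(Y_{\min}/2)\le3+6/Y$. This proves (35) in this region.

Everywhere else, $|x|\le Y\le|x|+2\min(1,|x|)$. Writing $b_+=\frac12|x|e^{|x|/2}(1-e^{-|x|})$, we find

$$
b_+\ge\tfrac1{60}\,Y\min(1,Y)\,e^{Y/2}.\tag{36}
$$

For the upper bounds we use

$$
|h|\le\min(1,|y|)\,e^{|y|/2},\qquad\big|\ln|h/h'|\big|\le\big|\ln|y/y'|\big|+Y/2.
$$

The quantity $\min(1,|y'|)\,\big|\ln|y/y'|\big|$ is at most $Y$ if $|y'|\le|y|$, and at most $Y\ell(y)$ otherwise. In bounding the antisymmetric function $b_-$ we may assume $|y'|\le|y|$. It follows that

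$$
|b_-|\le2Y\min(1,Y)\,e^{Y/2},\qquad|\partial_yb_-|\le\tfrac52\,Y\ell(y)\,e^{Y/2}.
$$

Comparison with (36) completes the proof of (35). The bound on $\partial_{y'}b_-$ follows by antisymmetry, and so

$$
|\theta|\le C(1+1/Y)\,\epsilon_2,\qquad\epsilon_2=|\gamma|+|\mathcal D\ln W|+\ell(y)|\mathcal Dy|+\ell(y')|\mathcal Dy'|.\tag{37}
$$

### B. H-theorem for general potentials

The parameters $\epsilon_1$ and $\epsilon_2$ are of first order in gradients. They measure how much the occupations and the rate change across one collision. We have proved the following.

> **H-theorem at first order.** Every solution of (1) and (9) satisfies the balance (32) with the entropy (25), (27). The gain vanishes in local equilibrium. At any distance from local equilibrium, a collision contributes with non-negative sign if $NN'>0$ and $\epsilon_1\le1$. A collision of two fermions does so, whatever the signs of $N$ and $N'$, if $C(1+1/Y)\epsilon_2\le1$.

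The conditions can fail where the expansion parameters are large, for example in far momentum tails. For fermions they can also fail in the thin layer $Y<2C\epsilon_2$, where both pairs lie close to $f_1+f_2=1$.

These exceptional collisions cannot lower the entropy at first order. Since $1+\theta\ge-\theta^2/4$, each contributes at least $-B_+\epsilon_1^2/4$ in case (a). In case (b) we use $Y\ge|x|$ and $B_+=\frac12(PQ'+P'Q)\,x\tanh(x/2)$ to obtain

$$
B_+(1+\theta)\ge-\tfrac14C^2\,(PQ'+P'Q)(1+|x|)\,\epsilon_2^2.\tag{38}
$$

Both lower bounds are quadratic in gradients and stay finite as $x\to0$.

If $w_1$ is omitted from the kinetic equation, the entropy is unchanged and the gain acquires the term $-\langle(w_1/w)Dx\rangle$. This term also vanishes in local equilibrium. Because $B_+\ge Wx^2/2$,

$$
|(w_1/w)Dx|\le\tfrac12B_++(w_1D/w)^2/W.
$$

It is thus absorbed by half of the positive production, up to another remainder of second order. With the entropy (27), the equation exactly as written in Ref. [8] obeys the second law to the order at which it is derived.

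### C. Exact H-theorem for separable potentials

For $V=V_0v_{\kappa'}v_\kappa$, which includes the contact interaction, all conditions on the gradients can be removed. Here $T=v_{\kappa'}\tau(Z)v_\kappa$ with $\tau^{-1}=V_0^{-1}-\int_\kappa v_\kappa^2G$, and $\phi=\arg\tau$ depends on $Z$ only. Define the non-negative functions

$$
\Gamma^<(Z)=|\tau|\int_\kappa v_\kappa^2\Lambda P,\qquad\Gamma^>(Z)=|\tau|\int_\kappa v_\kappa^2\Lambda Q.
$$

The imaginary part of $\tau^{-1}$ gives

$$
\Gamma^>-\zeta\Gamma^<=-2\sin\phi\equiv\varrho.\tag{39}
$$

We write $\Gamma^<=\varrho\bar g$ and $\Gamma^>=\varrho(1+\zeta\bar g)$, so that $\bar g$ is the mean pair occupation of the shell.

The jump $\{\phi,Z\}$ is the first-order term of the Hamiltonian flow

$$
\frac{dZ_s}{ds}=\{\phi,Z\}\big|_{Z_s},\qquad Z_0=Z.\tag{40}
$$

We assume that this flow exists for $|s|\le1$. It conserves both the phase-space volume and $\phi$, and hence also $\varrho$. Let a subscript minus denote evaluation at $Z_{-1}$, and consider the collision integral

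$$
I_1=\sum_bc_{ab}\int_pv_\kappa^2\,|\tau|\,\big(Q\,\Gamma^<_--P\,\Gamma^>_-\big),\qquad Z=(t,\mathbf r,\varepsilon_1+\varepsilon_2,\mathbf k+\mathbf p).\tag{41}
$$

It is non-negative at $f_1=0$. For fermions it is non-positive at $f_1=1$, as the Pauli principle requires.

*a. Agreement at first order.* Multiply (41) by $\xi_1$, integrate, and use the midpoint $Z_{-1/2}$ as the variable. The product $|\tau||\tau_-|$ equals $|\tau|^2$ at the midpoint up to second order. The first-order weak form is therefore

$$
\int dt\,d^3R\;\langle\!\langle(PN'-P'N)(\xi_3+\xi_4)\rangle\!\rangle.
$$

The sum rule (15) with $u=P(\xi_1+\xi_2)$ turns this into (9). Thus (41) is a resummation of the same kinetic equation.

*b. Entropy inequality.* Without any expansion,

$$
\partial_\mu S^\mu_{\rm qp}=\frac12\sum_{ab}c_{ab}\int_{\Omega K}\mathcal R,\qquad\mathcal R=|\tau|\int_\kappa v_\kappa^2\Lambda\,\big(Q\Gamma^<_--P\Gamma^>_-\big)\ln\frac QP.
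$$

Put $\bar y=\ln(\Gamma^>/\Gamma^<)$ and split $\ln(Q/P)=\ln(Q\Gamma_-^</P\Gamma_-^>)+\bar y_-$. The function $(u-U)\ln(u/U)$ is jointly convex and homogeneous of degree one. Jensen's inequality applied to the first part therefore gives

$$
\mathcal R\ge\big(\Gamma^>\Gamma^<_--\Gamma^<\Gamma^>_-\big)\big[(\bar y-\bar y_-)+\bar y_-\big]=\varrho^2(\bar g_--\bar g)\,\bar y.
$$

The last step uses $\varrho_-=\varrho$.

Now $\bar y=d\sigma/dg$ at $\bar g$, and $d^2\sigma/dg^2=-1/[g(1+\zeta g)]<0$. For $\zeta=-1$, both $\bar g$ and $\bar g_-$ lie in $(0,1)$. For $\zeta=1$, both lie in $(0,\infty)$ if $\varrho>0$, and both lie in $(-\infty,-1)$ if $\varrho<0$. The conservation of $\varrho$ thus keeps them in one interval on which $\sigma$ is concave. Consequently

$$
\mathcal R\ge\varrho^2\,[\sigma(\bar g_-)-\sigma(\bar g)].\tag{42}
$$

At $\varrho=0$ the right side is read as zero, and the inequality still holds.

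Define the molecular entropy current

$$
S^\mu_{\rm mol}=\frac12\sum_{ab}c_{ab}\int_{\Omega K}4\sin^2\!\phi\;\Delta^\mu\int_0^1ds\;\sigma\big(\bar g(Z_{-s})\big).\tag{43}
$$

For any function $U(Z)$,

$$
\partial_\mu\int_{\Omega K}\Delta^\mu U=\int_{\Omega K}\{\phi,U\},\qquad\Big\{\phi,\int_0^1ds\,U(Z_{-s})\Big\}=U-U_-.
$$

Since $\{\phi,\varrho\}=0$, it follows that

$$
\partial_\mu S^\mu_{\rm mol}=\frac12\sum_{ab}c_{ab}\int_{\Omega K}\varrho^2\,[\sigma(\bar g)-\sigma(\bar g_-)].
$$

Adding this to the quasiparticle balance and using (42) proves the following.

> **Exact H-theorem.** Every solution of (1) with the collision integral (41) satisfies
> $$\partial_\mu\big(S^\mu_{\rm qp}+S^\mu_{\rm mol}\big)\ge0\tag{44}$$
> at each point of space and time. There is no restriction on the size of the gradients, on the delay or on the degeneracy.

In (43), a molecule carries the entropy of the pair mode from which it was formed. In homogeneous equilibrium this expression coincides with (30).

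## VI. Conclusion

Multiplying a formation rate, a lifetime and a one-particle quantity gives the molecular density, momentum and energy of Refs. [7,8]. For the entropy this rule is incomplete, and the resulting functional decreases in a contracting gas. The optical theorem supplies the additional current (24). The completed entropy (27) extends the generalized Beth-Uhlenbeck entropy to arbitrary quasiparticle distributions and satisfies the Gibbs relation. It also obeys an H-theorem with explicit bounds for each collision.

For general potentials the theorem holds at first order in gradients, the order at which the kinetic equation is derived. For separable potentials the resummed equation (41) obeys the second law exactly. Its terms beyond first order are a choice of resummation and are not derived from the Green's functions. We have not addressed its exact energy conservation or the existence of solutions, and for negative delays it is an advanced equation. An exact counterpart for nonseparable potentials remains open.
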